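\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\rttau{\tau^{1/2}}
\def\Tr{\operatorname{Tr}}
\def\cs{\operatorname{cs}}
\def\pairing#1#2{\langle #1 , #2 \rangle}
\def\fpairing#1#2{\langle #1 \wedge #2 \rangle}

\begin{document}
\title{Classical spin-Chern-Simons without cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Jenquin's theorem that the spin-Chern-Simons
action, an exponentiated $\eta$-invariant attached to a rank zero virtual
representation of a compact Lie group $G$, depends only on a level in
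$E^4(BG)$. When the level vanishes we write the action as the exponentiated
integral of an exact 3-form. We also compute the dependence of the action on
the spin structure, by an integral over a neighborhood of a link. The only
analytic input to either proof is the Atiyah-Patodi-Singer theorem on a
cylinder.
\end{abstract}

Classical Chern-Simons theory on oriented 3-manifolds is labeled by a class
in $H^4(BG;\Z)$, its level. Dijkgraaf and Witten observed that more levels
become available on spin manifolds \cite{DW}. Jenquin constructed such
theories for every compact Lie group $G$ out of twisted Dirac operators
\cite{J1}. He starts from a real virtual representation $\rho$ of rank zero,
and his action at a $G$-connection $A$ is
$$
\rttau_X(\rho A) = \exp \pi i\, \xi(D_{\rho A}),
$$
where $\xi$ is the Atiyah-Patodi-Singer invariant.

A representation carries far more information than a level should, so one
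has to ask how much of $\rho$ the action remembers. The main theorem of
\cite{J1} answers this. The action sees only a class
$\lambda(\rho) \in E^4(BG)$, where $E^4$ is the fourth Postnikov section of
$BSO$. Two other results accompany it. The action is independent of the
metric and has the usual Chern-Simons first variation, and a change of spin
structure multiplies it by a factor governed by $w_1$ and $w_2$. These three
statements are collected as Theorems 2.1--2.3 of the sequel \cite{J2}. We
prove all three, for every compact $G$, in Theorem \ref{main} below.

The original proof goes through cobordism. It first finds the dependence on
the spin structure, by computing $\Omega_3^{spin}(BSO \wedge B\Z/2)$ and
evaluating the action on a 3-torus with the gluing law of Dai and Freed
\cite{DF} and a mod 2 index. It uses the result to compute
$\Omega_3^{spin}(BSO)$, and then turns to the level. Delgado, Eberhardt and
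Toma\v{s}evi\'c have recently studied the dependence on the spin structure
by means of pin$^-$ cobordism \cite{DET}. One can instead define an action by
integration in differential $E$-cohomology \cite{F3,FN}. The level is then
built in, and the work moves to the comparison with $\xi$.

Our argument is as follows. If $\lambda(\rho)=0$, then the virtual bundle
associated to $\rho$ is trivial over the 4-skeleton of $BG$. A trivialization
gives a transgression 3-form on a thickening of that skeleton, and the action
is the exponentiated integral of its pullback to $X$. The form is closed, and
$H^3(BG;\R)=0$, so it is exact and the action is $1$. This needs no cobordism
group, gluing law, mod 2 index or differential cohomology, and it does not
use the dependence on the spin structure. It also avoids a step of the
original proof which is incomplete for disconnected groups (Remark
\ref{torsion}).

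The ingredients are classical. Transgression forms are due to Chern and
Simons \cite{CS}, and their use to compute $\xi$ for a trivialized bundle is
in \cite{APS2}. The idea that the vanishing of $H^{odd}(BG;\R)$ pins down a
secondary invariant belongs to Cheeger and Simons \cite{ChS}. Our point is
that it applies to $\xi$ directly, without constructing their differential
characters. For the spin structure we borrow from Belov and Moore \cite{BM},
who treat a change of spin structure in the abelian theory as a shift of the
connection. Such a shift need not exist globally, so we make it only near a
link. What remains is removed by the rotation which shows, in $K$-theory, that
classes with disjoint supports have product zero.

This paper is organized in two sections and an appendix.

Section 1 recalls the index theorem, states the theorem on closed spin
3-manifolds and proves it.

Section 2 draws a consequence for the Hamiltonian theory: the level also
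determines the prequantum line bundle. The construction of that bundle and of
the action on manifolds with boundary, which \cite{J1} adapts from
\cite{BF,F1,DF}, is not part of the theorem and we do not redo it.

The appendix contains two short topological constructions used in Section 1.

\section{The Lagrangian Theory}

\subsection{A review of $\xi$-invariants and transgression}

Let $X$ be a closed Riemannian spin 3-manifold. Unless we say otherwise,
vector bundles are real and Euclidean, and connections are orthogonal. A
bundle with connection $V$ has a twisted Dirac operator $D_V$, and we set
$$
\xi(D_V) = \tfrac12\bigl(\eta_{D_V}(0) + \dim\ker D_V\bigr), \qquad
\rttau_X(V) = \exp \pi i\, \xi(D_V).
$$
The number $\rttau_X(V)$ is invariant under isomorphisms of bundles with
connection and is multiplicative under direct sums. It therefore extends to
formal differences. For a connection $\nabla$ with curvature $\Omega$ we write
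$$
p(\nabla) = -\frac{1}{8\pi^2}\Tr(\Omega\wedge\Omega)
$$
for the first Pontryagin form, and we extend $p$ to differences as well.

Let $M$ be a compact spin 4-manifold and $(V,\nabla)$ a bundle over it, with
all data a product near $\partial M$. With the orientation conventions of
\cite{J1}, the Atiyah-Patodi-Singer theorem \cite[\S4]{APS1} reads
$$
\operatorname{index} D^+_{M,V} =
\int_M \bigl(\operatorname{rank}(V)\,\widehat A(\Omega^M) + p(\nabla)\bigr)
- \xi(D_{\partial M,V}).
$$
Because $V$ is real, the operators and the boundary condition commute with the
quaternionic structure on spinors. Hence the index is even, and so is
$\dim\ker D_V$ on any closed 3-manifold. Reversing the orientation of $X$
changes the sign of $\eta$, so it inverts $\rttau_X$.

We need only the case $M=[0,1]\times X$. Let $V$ be a virtual bundle of rank
zero over $X$, let $g_t$ be a path of metrics, and let $\nabla_t$ be a path of
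connections on $V$, regarded as one connection $\widetilde\nabla$ over the
cylinder. The $\widehat A$ terms cancel, and we obtain
\begin{equation}\label{cylinder}
\frac{\rttau_X(V,\nabla_1,g_1)}{\rttau_X(V,\nabla_0,g_0)}
= \exp \pi i \int_{[0,1]\times X} p(\widetilde\nabla).
\end{equation}
(The product condition is arranged by reparametrizing the paths, which does
not change the integral.)

Now let $\nabla,\nabla'$ be connections on a bundle over a manifold $B$ of any
dimension. Join them by a straight line, and integrate the resulting form
$p(\widetilde\nabla)$ over the fibers of $[0,1]\times B\to B$. This gives the
transgression form $\cs(\nabla,\nabla')\in\Omega^3(B)$. It commutes with
pullback, and by Stokes' theorem
$d\cs(\nabla,\nabla') = p(\nabla')-p(\nabla)$.

\begin{proposition}\label{transgression}
Let $(V_1,\nabla_1)$ and $(V_2,\nabla_2)$ be bundles with connection over $B$,
let $\Phi:V_1\to V_2$ be an isometry, and put
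$\omega=\cs(\nabla_1,\Phi^*\nabla_2)$. Then
$d\omega = p(\nabla_2)-p(\nabla_1)$, and for every smooth map $f:X\to B$,
$$
\rttau_X(f^*V_2-f^*V_1) = \exp \pi i\int_X f^*\omega .
$$
\end{proposition}

\begin{proof}
Identify $V_2$ with $V_1$ by $\Phi$. Apply \eqref{cylinder} to
$f^*V_1-f^*V_1$, moving the connection on the first term from $f^*\nabla_1$ to
$f^*\Phi^*\nabla_2$ and leaving the second term alone.
\end{proof}

\subsection{The action and the statement of the theorem}

Fix a compact Lie group $G$ and a difference $\rho=\rho_2-\rho_1$ of
orthogonal representations of equal dimension. A principal $G$-bundle with
connection $(P,A)$ has an associated virtual bundle with connection
$(\rho P,\rho A)$, and over $X$ the \emph{action} is $\rttau_X(\rho A)$. We have
$p(\rho A)=\fpairing{\Omega^A}{\Omega^A}_\rho$, where
$$
\pairing{x}{y}_\rho = -\frac{1}{8\pi^2}
\bigl(\Tr \rho_2(x)\rho_2(y)-\Tr\rho_1(x)\rho_1(y)\bigr),
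\qquad x,y\in\mathfrak g .
$$

Call $\rho$ \emph{oriented} if $\det\rho_1\cong\det\rho_2$. The associated
virtual bundle over $BG$ is then classified by a map $BG\to BSO$. Let
$BSO\to E^4$ be the fourth Postnikov section. Thus the map is an isomorphism on
$\pi_k$ for $k\le4$, and $\pi_k(E^4)=0$ for $k>4$. The \emph{level} of $\rho$ is
the homotopy class of the composite,
$$
\lambda(\rho)\in E^4(BG)=[BG,E^4].
$$

Finally, we identify $\ell\in H^1(X;\Z/2)$ with a flat real line bundle. If
$\sigma$ is the spin structure of $X$ and $E$ is a rank zero virtual bundle
with connection, such as $\rho P$, we put
$$
q_\sigma(E,\ell)=\rttau_{X,\sigma+\ell}(E)\big/\rttau_{X,\sigma}(E).
$$
Cup products of degree three are evaluated on $[X]$.

\begin{theorem}[Jenquin]\label{main}
Let $G$ be any compact Lie group and $X$ any closed spin 3-manifold.
\begin{enumerate}
\item (Smooth parameters) The action is gauge invariant and independent of the
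metric. Along a path of connections,
$$
\frac{d}{dt}\log\rttau_X(\rho A_t)
=2\pi i\int_X\fpairing{\dot A_t}{\Omega^{A_t}}_\rho .
$$
If $\pairing{}{}_\rho$ is nondegenerate, the critical points are exactly the
flat connections.

\item (Spin structure) The number $q_\sigma(E,\ell)$ depends on $E$ only
through its class in $KO(X)$. If $w_1(E)=0$ then
$q_\sigma(E,\ell)=(-1)^{w_2(E)\smile\ell}$. In general $q_\sigma(E,\ell)^4=1$
and
$$
\frac{q_\sigma(E,\ell_1\otimes\ell_2)}{q_\sigma(E,\ell_1)\,q_\sigma(E,\ell_2)}
=(-1)^{w_1(E)\smile\ell_1\smile\ell_2}.
$$

\item (Level) If $\rho$ and $\rho'$ are oriented and
$\lambda(\rho)=\lambda(\rho')$, then $\rttau_X(\rho A)=\rttau_X(\rho'A)$ for all
$G$-connections $A$. In particular the action is identically $1$ when
$\lambda(\rho)=0$.
\end{enumerate}
\end{theorem}

Parts (2) and (3) are Propositions 1.7 and 1.8 of \cite{J1}. Our proofs of them
are independent of one another.

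\subsection{Varying the metric and the connection}

This part is immediate from the index theorem, as it is in \cite{J1}.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Gauge equivalent connections give conjugate Dirac operators. If only the metric
moves in \eqref{cylinder}, the integrand is a 4-form pulled back from $X$, so it
vanishes. If the connection moves, the curvature over the cylinder is
$dt\wedge\dot A_t+\Omega^{A_t}$, and the integrand is
$2\,dt\wedge\fpairing{\dot A_t}{\Omega^{A_t}}_\rho$. This gives the derivative.
For a nondegenerate pairing the derivative vanishes for all $\dot A$ exactly
when $\Omega^A=0$.
\end{proof}

\subsection{Varying the spin structure}

The plan is to concentrate $E$ near a link. There $\ell\otimes\C$ is
topologically trivial, and we can deform its connection away.

\begin{proof}[Proof of Theorem \ref{main}(2)]
The spinor bundle of $\sigma+\ell$ is that of $\sigma$ tensored with $\ell$, so
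$$
q_\sigma(E,\ell)=\rttau_{X,\sigma}\bigl((\ell-1)\otimes E\bigr).
$$
Tensoring with $\ell$ does not change the form $p$. By \eqref{cylinder},
$q_\sigma(E,\ell)$ is therefore independent of the connection. Being
multiplicative in $E$, it depends only on the class of $E$ in $KO(X)$.

Suppose that $w_1(E)=0$. Let $C$ be a link dual to $w_2(E)$, let
$N=C\times D^2$ be a tubular neighborhood, and let $r\in[0,1]$ be the radius in
$D^2$. By Proposition \ref{link} we may take $E=L_\R-2$, where $L$ is a
hermitian line bundle with connection such that
\begin{itemize}
\item $L$ has a parallel unit section $s$ on the complement of $\{r\le1/3\}$;
\item on $N$ the Chern form $c_1(L)$ is pulled back from $D^2$, where its
integral is $1$.
\end{itemize}
For a hermitian line bundle with connection $K$, let $W(K)$ be the real virtual
bundle underlying $(K\otimes L\oplus\C)-(K\oplus L)$. The form $p$ of a complex
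line bundle is $c_1^2$, so that of $W(K)$ is $2\,c_1(K)\wedge c_1(L)$. For
$K_0=\ell\otimes\C$ we have $W(K_0)=(\ell-1)\otimes E$.

\emph{Deforming the connection.} Since $K_0$ is flat, its restriction to $N$ is
pulled back from $C$. So it has a unit section $e$ over $N$ with
$\nabla e=2\pi i\,a\,e$, where $a$ is a 1-form on $C$, and computing the
holonomy gives $\exp 2\pi i\int_C a=(-1)^{\ell[C]}$. Choose a function $\chi(r)$
equal to $1$ for $r\le2/3$ and to $0$ near $r=1$. Let $K_t$ be the same bundle
with the connection $\nabla-2\pi i\,t\chi a$. Over the cylinder its Chern form is
$d(t\chi a)$, and $\chi=1$ on the support of $c_1(L)$. Thus \eqref{cylinder}
gives
\begin{equation}\label{sign}
\frac{\rttau_X(W(K_1))}{\rttau_X(W(K_0))}
=\exp2\pi i\int_{C\times D^2}a\wedge c_1(L)=(-1)^{\ell[C]}.
\end{equation}

\emph{Removing what is left.} For $K_1$ the section $e$ is parallel on
$\{r<2/3\}$. On the shell $\{1/3<r<2/3\}$ the bundles $K_1\otimes L\oplus\C$ and
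$K_1\oplus L$ thus have parallel frames $(e\otimes s,1)$ and $(e,s)$. In these
frames, let $\Phi$ be the rotation through an angle $\theta(r)$, where
$\theta=0$ near $r=2/3$ and $\theta=\pi/2$ near $r=1/3$. Near the outer and the
inner edge of the shell, respectively, $\Phi$ is given by
$$
(\kappa\otimes s,\,z)\mapsto(\kappa,\,zs)
\qquad\text{and}\qquad
(e\otimes\mu,\,z)\mapsto(-ze,\,\mu).
$$
The first formula involves only $s$ and the second only $e$. They therefore
extend $\Phi$ to an isometry over all of $X$ which is parallel off the shell.
On the shell the straight line between the two connections is
$d+tJ\,d\theta$, with $J$ the constant generator of rotations. Its curvature
$J\,dt\wedge d\theta$ has square zero. So the transgression form vanishes
everywhere, and $\rttau_X(W(K_1))=1$ by Proposition \ref{transgression}. Now
\eqref{sign} says that
$$
q_\sigma(E,\ell)=(-1)^{\ell[C]}=(-1)^{w_2(E)\smile\ell}.
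$$

For general $E$, the quotient in the theorem equals
$$
\rttau_X\bigl((\ell_2-1)\otimes(\ell_1-1)\otimes E\bigr)
=q_\sigma\bigl((\ell_1-1)\otimes E,\ell_2\bigr).
$$
Write $E=V-n$ with $n=\operatorname{rank}V$ divisible by four. By the splitting
principle, tensoring $V$ with $\ell_1$ preserves $w_1$ and adds
$w_1(E)\smile\ell_1$ to $w_2$, while $n\ell_1$ has $w_1=w_2=0$. So
$(\ell_1-1)\otimes E$ has $w_1=0$ and $w_2=w_1(E)\smile\ell_1$, and the case
already treated gives the stated formula. Taking $\ell_1=\ell_2=\ell$ shows that
$q_\sigma(E,\ell)^2=\pm1$.
\end{proof}

\subsection{The level determines the action}

We use the basic theorem of Chern-Weil theory, due to H.~Cartan
\cite[Theorem 8.1]{Du}. For every compact Lie group, connected or not, the
Chern-Weil homomorphism is an isomorphism from the $G$-invariant polynomials on
$\mathfrak g$ onto $H^*(BG;\R)$. We need two consequences: $H^3(BG;\R)=0$, and an
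invariant symmetric bilinear form is determined by its class in $H^4(BG;\R)$.

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $Q\to B$ be the thickened 4-skeleton of the universal $G$-bundle, as in
Proposition \ref{skeleton}, and choose a connection $\Theta$ on $Q$.

The map $BSO\to E^4$ is 5-connected and $B$ has the homotopy type of a finite
complex of dimension at most four, so $[B,BSO]\to[B,E^4]$ is injective. Hence
$\rho Q=\rho'Q$ in $KO(B)$. The action is multiplicative in $\rho$, so we may
replace $\rho$ by $\rho-\rho'$. We then have $\rho Q=0$, and must show that the
action is $1$. After adding the same trivial representation to $\rho_1$ and
$\rho_2$, there is a smooth isometry $\Phi:\rho_1Q\to\rho_2Q$. Put
$$
\omega=\cs(\rho_1\Theta,\Phi^*\rho_2\Theta)\in\Omega^3(B),
\qquad\text{so that}\qquad
d\omega=\fpairing{\Omega^\Theta}{\Omega^\Theta}_\rho .
$$

The Chern-Weil class of $\pairing{}{}_\rho$ thus vanishes on $B$. Since
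$H^4(BG;\R)$ injects into $H^4(B;\R)$, we conclude that $\pairing{}{}_\rho=0$.
Therefore $\omega$ is closed. Since $H^3(B;\R)=H^3(BG;\R)=0$, it is exact.

Now let $(P,A)$ be a $G$-connection over $X$, and write $P\cong f^*Q$ for a
smooth map $f:X\to B$. The pairing is zero, so by part (1) we may replace $A$ by
$f^*\Theta$. Proposition \ref{transgression} and Stokes' theorem give
$$
\rttau_X(\rho A)=\exp\pi i\int_Xf^*\omega=1. \qedhere
$$
\end{proof}

\begin{remark}
Orientability served only to define $\lambda$. With $BO$ in place of $BSO$, the
same proof shows that the action of an arbitrary rank zero $\rho$ depends only
on the homotopy class of the map from $BG$ to the fourth Postnikov section of
$BO$.
\end{remark}

\begin{remark}\label{torsion}
The proof in \cite{J1} uses the hypothesis $\lambda(\rho)=0$ to obtain
$w_2(\rho)=0$ and $p_1(\rho)=0$, and then asserts that the action factors
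through $\Omega_3^{spin}(BSO)$. For disconnected groups these two conditions
are not enough. Take $G=\Z/2$ and $\rho=4(\epsilon-1)$, where $\epsilon$ is the
sign representation. Then $w_1$, $w_2$ and $p_1$ all vanish. But for the
nontrivial double cover of $\R P^3$ we have $\rho P=(\ell-1)\otimes(2-2\ell)$,
so by part (2) the action is $(-1)^{\ell\smile\ell\smile\ell}=-1$. The level of
this $\rho$ is a nonzero torsion class. Our proof takes such classes into
account when it trivializes $\rho Q$.
\end{remark}

\subsection{Comparison with ordinary Chern-Simons}

The comparison in Proposition 1.9 of \cite{J1} also needs no cobordism.

\begin{proposition}
If $G$ is connected and simply connected, then $\rttau_X(\rho A)$ is the
exponentiated Chern-Simons invariant \cite{F2} of $A$ for the pairing
$\frac12\pairing{}{}_\rho$.
\end{proposition}

\begin{proof}
The bundle $P$ is trivial because $BG$ is 3-connected. The action at the
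product connection is $1$, since $\rho$ has rank zero. Applying
\eqref{cylinder} to the path $tA$ gives
$$
\rttau_X(\rho A)=\exp2\pi i\int_X\tfrac12
\Bigl(\fpairing{A}{dA}_\rho+\tfrac13\fpairing{A}{[A\wedge A]}_\rho\Bigr),
$$
which is the definition of that invariant.
\end{proof}

\section{The Hamiltonian Theory}

Let $R$ be a $G$-bundle over a closed Riemannian spin surface $Y$, and let
$\mathcal C(R)$ be its affine space of connections. The prequantum line bundle
$\mathcal L^\rho\to\mathcal C(R)$ of \cite{J1} is the inverse Pfaffian line bundle
of the Dirac operators twisted by $\rho$. It has a natural metric and
connection, both preserved by gauge transformations, and it is multiplicative
in $\rho$ \cite[\S3]{F1}.

A gauge transformation $\phi$ and a path $\gamma$ from $A$ to $\phi^*A$, constant
near its ends, define a $G$-connection $A_{\gamma,\phi}$ over $S^1\times Y$. Give
$S^1$ the bounding spin structure. The holonomy theorem (\cite{BF}, and
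\cite[Theorem 3.1]{F1} for Pfaffians) concerns parallel transport along $\gamma$
followed by the identification of the two end fibers by $\phi$. It says that this
map is multiplication by the adiabatic limit of
$\rttau_{S^1\times Y}(\rho A_{\gamma,\phi})$, or by its inverse, according to the
orientation convention. By Theorem \ref{main}(1) the limit can be omitted.

\begin{corollary}
For oriented $\rho$, the level $\lambda(\rho)$ determines $\mathcal L^\rho$ up to
gauge equivariant isomorphism of hermitian line bundles with connection. In
particular it determines the restriction of $\mathcal L^\rho$ to the moduli stack
of flat connections.
\end{corollary}

\begin{proof}
Let $\lambda(\rho)=\lambda(\rho')$. By Theorem \ref{main}(3), all the holonomies
just described are $1$ for $\mathcal L^\rho\otimes(\mathcal L^{\rho'})^{-1}$. The
case $\phi=\mathrm{id}$ shows that this bundle has a parallel unit section, and
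the general case shows that the section is gauge invariant.
\end{proof}

A finer relation between string structures and trivializations of Pfaffian line
bundles is due to Bunke \cite{Bu}.

\section{Appendix}

\subsection{A four-dimensional piece of $BG$}

\begin{proposition}\label{skeleton}
For every compact Lie group $G$ there is a smooth principal $G$-bundle $Q\to B$
with the following properties.
\begin{enumerate}
\item The manifold $B$ has the homotopy type of a finite complex of dimension at
most four.
\item Every $G$-bundle over a closed 3-manifold is a pullback of $Q$ by a smooth
map.
\item The map $H^k(BG;\R)\to H^k(B;\R)$ is bijective for $k=3$ and injective for
$k=4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Embed $G$ in $O_n$. It acts freely on the Stiefel manifold $S$ of orthonormal
$n$-frames in $\R^{n+5}$, which is 4-connected. The classifying map $S/G\to BG$
has homotopy fiber $S$, so it is 5-connected. Triangulate the closed manifold
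$S/G$, let $B$ be an open neighborhood of the 4-skeleton which deformation
retracts onto it, and let $Q$ be the restriction of $S\to S/G$. Then $B\to BG$ is
4-connected, which implies (2) and (3).
\end{proof}

\subsection{Oriented bundles and links}

Every class in $H_1(X;\Z/2)$ is represented by a link. Since $X$ is oriented, the
link has a tubular neighborhood $C\times D^2$, and we orient $C$ so that the
product orientation is that of $X$.

\begin{proposition}\label{link}
Let $E\in KO(X)$ have rank zero and $w_1(E)=0$, and let $C$ be a link Poincar\'e
dual to $w_2(E)$. Then $E=L_\R-2$ for a hermitian line bundle with connection $L$
having the two properties listed in the proof of Theorem \ref{main}(2).
\end{proposition}

\begin{proof}
Over $D^2$ choose a hermitian line bundle with connection which has a parallel
unit section on $\{r>1/3\}$ and whose Chern form has integral $1$. Pull it back to
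$C\times D^2$, and use the section to extend it trivially over the rest of $X$.
The first Chern class of the resulting bundle $L$ is dual to $C$, so
$w_2(L_\R)=w_2(E)$. The groups $\pi_1$, $\pi_2$, $\pi_3$ of $BSO$ are $0$, $\Z/2$,
$0$, so $w_2:BSO\to K(\Z/2,2)$ is 4-connected. Hence $w_2$ classifies oriented
virtual bundles of rank zero over $X$, and $E=L_\R-2$.
\end{proof}

\end{document}
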